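\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Disp}{\mathrm{Disp}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}

\begin{document}
\title{Torsion in the Chow ring of the stack of\\ truncated Barsotti--Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

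\begin{abstract}
Let $\BT_{n}$ be the stack of truncated Barsotti--Tate groups of level $n$, height $h$, and dimension $d$ over a field of characteristic $p>0$. Brokemper computed the Chow ring of $\BT_{n}$ with $p$ inverted and asked whether the Chow ring, or the Picard group, has $p$-torsion. We answer both questions. For $0<d<h$, the mod $p$ Chow ring is $F$-isomorphic to a ring of matrix invariants of Krull dimension $d(h-d)$, and there are classes of order $p^{n}$ in infinitely many codimensions. The Picard group has $p$-torsion exactly when $(p,h,d)=(2,2,1)$.

For $h=2$, $d=1$, and $p$ odd, we compute the whole integral Chow ring. Its $p$-torsion is described by the denominators of Bernoulli numbers.
\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$. Fix integers $n,h\geq 1$ and $0\leq d\leq h$, and put $c=h-d$. Truncated Barsotti--Tate groups of level $n$, height $h$, and dimension $d$ form a smooth algebraic stack $\BT_{n}$ over $k$. The basic example of such a group is the $p^{n}$-torsion of an abelian scheme, and elements of $CH^{*}(\BT_{n})$ are characteristic classes for families of them. Lau constructed a smooth morphism
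$$\phi_{n}:\BT_{n}\to \Disp_{n}$$
to the stack of truncated displays, which is defined by semilinear algebra \cite{Lau}. Brokemper proved that
\begin{equation}\label{displayring}
R:=CH^{*}(\Disp_{n})\cong \Z[y_{1},\ldots,y_{h}]^{S_{d}\times S_{c}}/((p-1)e_{1},\ldots,(p^{h}-1)e_{h}),
\end{equation}
where the $e_{i}$ are the elementary symmetric polynomials, and that $\phi_{n}^{*}:R\to CH^{*}(\BT_{n})$ is injective and becomes an isomorphism after inverting $p$ \cite{Bro}. He asked whether $CH^{*}(\BT_{n})$ has $p$-torsion, and in particular whether $\Pic(\BT_{n})$ does. Displays cannot produce such classes, since $R_{(p)}$ is the $p$-local Chow ring of a Grassmannian.

In this paper, we answer these questions for all $p$, $n$, $h$, and $d$. At the prime $p$, the two Chow rings turn out to be very different: $R/p$ is finite, while $CH^{*}(\BT_{n})/p$ has Krull dimension $cd$. Let $\F_{p}[x_{ij}]$ be the polynomial ring on the entries of a $c\times d$ matrix, with $GL_{c}(\F_{p})\times GL_{d}(\F_{p})$ acting by row and column operations. A homomorphism of $\F_{p}$-algebras is an \textit{$F$-isomorphism} if its kernel consists of nilpotent elements and every element of the target has a $p^{s}$th power in the image for some $s$.

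\begin{theorem}[Theorem \ref{Fiso}, Corollary \ref{torsion}, and Theorem \ref{picard}] Assume that $0<d<h$.
\begin{enumerate}
\item There is an $F$-isomorphism of graded rings
$$CH^{*}(\BT_{n})/p\to \F_{p}[x_{ij}]^{GL_{c}(\F_{p})\times GL_{d}(\F_{p})}.$$
\item The group $CH^{j}(\BT_{n})$ has an element of order $p^{n}$ for infinitely many $j$.
\item We have
$$\Pic(\BT_{n})\cong\begin{cases}\Z\oplus\Z/2 & \text{if }(p,h,d)=(2,2,1),\\ \Z\oplus \Z/(p-1) & \text{otherwise.}\end{cases}$$
\end{enumerate}
\end{theorem}

For $d=0$ and $d=h$, there is no $p$-torsion.

The torsion comes from the infinitesimal automorphisms $\mu_{p^{n}}^{cd}$ of the ordinary group. To show that these account for everything up to nilpotents, we first prove that non-nilpotent classes on a smooth quotient stack are detected on the group schemes $\mu_{p}^{r}$. This is in the tradition of Quillen's theorem for equivariant cohomology \cite{Qui} and Yagita's version for Chow rings of finite groups \cite{Yag}. We then use that $\mu_{p}^{r}$ acts trivially on Frobenius twists to deform any action of $\mu_{p}^{r}$ on a truncated Barsotti--Tate group to an action on the ordinary one.

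In height two, the case of elliptic curves, we can describe all of the torsion. Let $v_{p}$ denote the $p$-adic valuation.

\begin{theorem}[Theorem \ref{heighttwo}] Assume that $h=2$, $d=1$, and $p$ is odd. Then $CH^{j}(\BT_{n})=R^{j}\oplus P^{j}$ for $j>0$, where
$$P^{j}\cong\begin{cases}\Z/p^{\min(n,\,1+v_{p}(j))} & \text{if } p-1 \text{ divides } j,\\ 0&\text{otherwise.}\end{cases}$$
\end{theorem}

Thus the order of $P^{j}$, for $j$ even, is the greatest common divisor of $p^{n}$ and the denominator of $B_{j}/j$, where $B_{j}$ is the Bernoulli number. In particular, the integral Chow ring depends on the level $n$, unlike $R$. For the proof, we embed $\mu_{p^{n}}$ in the kernel of a self-isogeny of a torus. Self-isogenies were used in a similar way for finite groups of Lie type in \cite{Gui} and for Frobenius kernels in \cite{Pri}. We do not determine the full integral Chow ring when $h\geq 3$ and $0<d<h$, or when $(p,h,d)=(2,2,1)$ and $n\geq 2$.

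\section{Chow rings of quotient stacks}

Unless stated otherwise, schemes, group schemes, and stacks are of finite type over $\F_{p}$, and $CH^{*}$ and $\Pic$ refer to their base change to $k$. Group schemes are affine but need not be smooth. We write $\overline{k}$ for an algebraic closure of $k$.

We use the Chow groups of quotient stacks defined by Totaro and Edidin--Graham \cite{Tot,EG}. They are homotopy invariant and have right exact localization sequences. For a smooth quotient stack $\mathcal{X}$, the ring $CH^{*}(\mathcal{X})$ agrees with the operational Chow ring, and $CH^{1}(\mathcal{X})=\Pic(\mathcal{X})$ \cite[\S 5]{EG}. So $CH^{*}$ is contravariant for all morphisms of smooth quotient stacks, and $CH^{*}(\mathcal{X})$ acts on the localization sequences of the substacks of $\mathcal{X}$. A representable finite \'etale morphism $\pi$ has a pushforward $\pi_{*}$ that commutes with base change, and $\pi_{*}\pi^{*}$ is multiplication by the degree.

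Let $D$ be a diagonalizable group scheme with character group $X^{*}(D)$ and let $W$ be a smooth scheme. First Chern classes give an isomorphism
\begin{equation}\label{diag}
CH^{*}(W\times BD)\cong CH^{*}(W)\otimes \Sym^{*}_{\Z}X^{*}(D).
\end{equation}
Indeed, it is enough to treat $\Gm$ and $\mu_{m}$. The first case is the projective bundle formula. The second follows by localization, since $B\mu_{m}$ is the complement of the zero section in the line bundle of weight $m$ over $B\Gm$. In particular, $CH^{*}(BD)$ is unchanged by extension of $k$. The $p$-torsion subgroup $D[p]\cong\mu_{p}^{r}$ has character group $X^{*}(D)/p$, and so restriction gives
\begin{equation}\label{elementary}
CH^{*}(BD)/p\cong CH^{*}(BD[p])/p.
\end{equation}

\begin{proposition}\label{nilpotence}
Let $GL_{N}$ act on a smooth quasi-affine scheme $Y$ and let $\alpha\in CH^{j}([Y/GL_{N}])/p$. Assume that $\alpha$ pulls back to $0$ along every morphism $B\mu_{p}^{r}\to [Y/GL_{N}]$ defined over $\overline{k}$, for all $r\geq 0$. Then $\alpha$ is nilpotent.
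\end{proposition}

\begin{proof}
Let $T\subset GL_{N}$ be the diagonal torus. The morphism $[Y/T]\to[Y/GL_{N}]$ is a composite of affine and projective bundles, so pullback along it is split injective. It therefore suffices to prove the following claim and take $Z=Y$: for each reduced $T$-stable closed subscheme $Z\subset Y$, some power of $\alpha$ annihilates $CH_{*}([Z/T])/p$. We use noetherian induction on $Z$.

If $Z$ is nonempty, it has a nonempty $T$-stable open subscheme
$$U\cong W\times T/D,$$
where $D\subset T$ is a subgroup scheme and $W$ is smooth with trivial action. This is Thomason's generic slice theorem \cite{Tho}. (Take a smooth irreducible $T$-stable affine open subscheme and invert a finite set of nonzero homogeneous generators of its coordinate ring. The result is a Laurent polynomial ring over its degree zero part.) Thus $[U/T]=W\times BD$.

Under \eqref{diag}, the component of $\alpha|_{W\times BD}$ in $CH^{0}(W)\otimes CH^{j}(BD)/p$ is determined by the restrictions of $\alpha$ to $\{w\}\times BD$ for $w\in W(\overline{k})$. These vanish by \eqref{elementary} and the hypothesis. Hence $\alpha|_{W\times BD}$ lies in the nilpotent ideal generated by $CH^{>0}(W)$, and some power $\alpha^{a}$ annihilates $CH_{*}([U/T])/p$. By induction, some power $\alpha^{b}$ annihilates $CH_{*}([(Z\setminus U)/T])/p$. The localization sequence shows that $\alpha^{a+b}$ annihilates $CH_{*}([Z/T])/p$.
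\end{proof}

\section{Classifying spaces}

In characteristic $p$, neither finite \'etale groups nor unipotent groups contribute to $p$-local Chow rings. For finite $p$-groups, this goes back to Morel--Voevodsky \cite[\S 4]{MV}.

\begin{lemma}\label{unipotent}
Let $H$ be a group scheme whose identity component is unipotent. Then $CH^{j}(BH)_{(p)}=0$ for all $j>0$.
\end{lemma}

\begin{proof}
The number of Sylow $p$-subgroups of $\pi_{0}(H)(\overline{\F}_{p})$ is prime to $p$. So one of them is defined over an extension $\F/\F_{p}$ of degree prime to $p$. Its preimage $U\subset H_{\F}$ is unipotent, and $BU\to BH$ is finite \'etale of degree prime to $p$. It suffices to show that $CH^{j}(BU)=0$.

Embed $U$ in a group $U_{N}$ of upper unitriangular matrices over $\F$. The morphism $U_{N}/U\to BU$ is a $U_{N}$-torsor and hence a composite of $\mathbb{G}_{a}$-torsors. It follows that $CH^{*}(BU)\cong CH^{*}(U_{N}/U)$. A homogeneous space under a split unipotent group is isomorphic to an affine space \cite[Theorem 5]{Ros}, which proves the lemma.
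\end{proof}

\begin{lemma}\label{wreath}
Let a finite group $\Gamma$ act on a finite set $I$ and let $H=\Gm^{I}\rtimes\Gamma$. Restriction to $\Gm^{I}$ gives a surjection
$$CH^{*}(BH)\to \Z[t_{i}: i\in I]^{\Gamma},$$
which is an isomorphism after localizing at $p$.
\end{lemma}

\begin{proof}
Fix a codimension $j$ and take $r>j$. The complement of $(\mathbb{A}^{r}\setminus 0)^{I}$ in the representation $(\mathbb{A}^{r})^{I}$ of $H$ has codimension $r$, so
$$CH^{j}(BH)=CH^{j}([(\mathbb{P}^{r-1})^{I}/\Gamma]).$$
The product cell decomposition of $(\mathbb{P}^{r-1})^{I}$ has one cell $C_{a}=\prod_{i}\mathbb{A}^{r-1-a_{i}}$ for each $a\in\{0,\ldots,r-1\}^{I}$. The closure of $C_{a}$ has class $\prod_{i}t_{i}^{a_{i}}$, and $\Gamma$ permutes the cells. The closure of $\Gamma\cdot C_{a}$ defines an equivariant class $z_{a}$ that restricts to the sum of the monomials in the orbit of $\prod_{i}t_{i}^{a_{i}}$. The orbit sums of degree $j$ form a basis of the invariants of degree $j$. This proves surjectivity.

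The cell $C_{a}$ is a linear representation of the stabilizer $\Gamma_{a}$. So $[\Gamma\cdot C_{a}/\Gamma]$ is a vector bundle over $B\Gamma_{a}$, and its $p$-local Chow groups are generated by the fundamental class by Lemma \ref{unipotent}. By localization, the classes $z_{a}$ of codimension $j$, one for each orbit, generate $CH^{j}(BH)_{(p)}$. Their restrictions are linearly independent, which proves injectivity.
\end{proof}

\section{Truncated Barsotti--Tate groups}

Put $q=p^{n}$. A truncated Barsotti--Tate group of level $n$ over an $\F_{p}$-scheme is a finite locally free commutative group scheme $G$ that is a flat sheaf of $\Z/q$-modules and such that $\ker F=\operatorname{im}V$ on $G[p]$. Here $F$ and $V$ are Frobenius and Verschiebung. It has height $h$ and dimension $d$ if its order is $q^{h}$ and the bundle $\omega_{G}$ of invariant differentials has rank $d$. Since $VF=p$, the kernel of $F$ on $G$ lies in $G[p]$. Hence
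\begin{equation}\label{FV}
\ker(F:G\to G^{(p)})\subset\operatorname{im}(V:G^{(p)}\to G).
\end{equation}

The stack $\BT_{n}$ is smooth \cite[Th\'eor\`eme 4.4]{Ill}. We have $\BT_{n}=[Y/GL_{N}]$ with $N=q^{h}$, where $Y=Y^{h,d}$ is the smooth quasi-affine scheme classifying groups $G$ together with a basis of their coordinate algebra \cite[\S 1]{Wed}. We will use the following results.

\begin{theorem}[Lau \cite{Lau}, Brokemper \cite{Bro}]\label{known}
The morphism $\phi_{n}:\BT_{n}\to\Disp_{n}$ is smooth and is an equivalence on points with values in algebraically closed fields. The Chow ring $R$ of $\Disp_{n}$ is given by \eqref{displayring}. The map $\phi_{n}^{*}:R\to CH^{*}(\BT_{n})$ is injective, and it is an isomorphism after inverting $p$.
\end{theorem}

We regard $R$ as a subring of $CH^{*}(\BT_{n})$. Since $R\otimes\mathbb{Q}$ is the rational Chow ring of a Grassmannian of dimension $cd$, the group $CH^{j}(\BT_{n})$ is torsion for $j>cd$.

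Over an algebraically closed field, a truncated Barsotti--Tate group decomposes as
\begin{equation}\label{decomposition}
G=G^{m}\times G'\times G^{e},
\end{equation}
where $G^{m}$ is a power of $\mu_{q}$, $G^{e}$ is a power of $\Z/q$, and $G'$ is a connected truncated Barsotti--Tate group with connected Cartier dual. The group $G$ is \textit{ordinary} if $G'=0$, that is, if $G$ is isomorphic to
$$G_{0}=\mu_{q}^{d}\times(\Z/q)^{c}.$$
The ordinary locus is open. It is dense, because every $G$ as in \eqref{decomposition} is the truncation of a $p$-divisible group \cite[Th\'eor\`eme 4.4]{Ill} and every $p$-divisible group deforms to an ordinary one \cite{Oor}. So the ordinary locus in $Y$ is a single dense orbit of $GL_{N}$. It follows that $Y$ is geometrically irreducible and that the ordinary locus in $\BT_{n}$ is the open substack $BA$, where
$$A=\uAut(G_{0})=D\rtimes\Gamma,\qquad D=\uHom((\Z/q)^{c},\mu_{q}^{d}),\qquad \Gamma=GL_{c}(\Z/q)\times GL_{d}(\Z/q).$$
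We keep this notation for the rest of the paper. The character group $M$ of $D\cong\mu_{q}^{cd}$ is the group of $c\times d$ matrices over $\Z/q$, on which $(a,b)\in\Gamma$ acts by $m\mapsto amb^{-1}$. Writing $x_{ij}$ for the standard basis of $M$, we have
$$CH^{*}(BD)=\Z[x_{ij}]/(qx_{ij}).$$

The next proposition describes all actions of $\mu_{p}^{r}$. The first step of the proof also appears in the description of the inertia of $\phi_{n}$; see \cite{Dri}.

\begin{proposition}\label{actions}
Let $G$ be a truncated Barsotti--Tate group over $\overline{k}$, decomposed as in \eqref{decomposition}, and let $E=\mu_{p}^{r}$. Every homomorphism $E\to\uAut(G)$ factors through the subgroup $1+\uHom(G^{e},G^{m})$.
\end{proposition}

\begin{proof}
Let $B$ be a $\overline{k}$-algebra and let $g\in E(B)$. We also write $g$ for the resulting automorphism of $G_{B}$. The twist $g^{(p)}$ is obtained from $g$ by base change along the Frobenius of $B$. The composite of $g:\mathcal{O}(E)\to B$ with the Frobenius of $B$ kills the augmentation ideal, so $g^{(p)}=1$. By the naturality of $F$ and $V$,
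$$F\circ g=g^{(p)}\circ F=F,\qquad g\circ V=V\circ g^{(p)}=V.$$
Thus $\delta(g)=g-1$ has image in $\ker F$ and vanishes on $\operatorname{im}V$. By \eqref{FV}, we get $\delta(g)\delta(g')=0$ for all $g,g'\in E(B)$. Hence $\delta(gg')=\delta(g)+\delta(g')$, and $\delta$ defines a homomorphism
$$G\to\uHom(E,G).$$
The Cartier dual $E^{\vee}$ is constant and the component group of $G^{\vee}$ is $(G^{m})^{\vee}$. Therefore
$$\uHom(E,G)=\uHom(G^{\vee},E^{\vee})=\uHom((G^{m})^{\vee},E^{\vee})=\uHom(E,G^{m}),$$
and this group scheme is \'etale. It follows that $\delta(g)$ takes values in $G^{m}$ and vanishes on the identity component $G^{m}\times G'$ of $G$.
\end{proof}

\section{Mod $p$ Chow ring of $\BT_{n}$}

Restriction along $BD\to BA\subset\BT_{n}$ takes values in the $\Gamma$-invariants, because inner automorphisms of $A$ act trivially on $CH^{*}(BA)$. Reducing mod $p$, we obtain a homomorphism
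$$\rho:CH^{*}(\BT_{n})/p\to\F_{p}[x_{ij}]^{\Gamma}=\F_{p}[x_{ij}]^{GL_{c}(\F_{p})\times GL_{d}(\F_{p})}.$$
We start by constructing classes in the image. They play the role of the Evens norm in group cohomology.

\begin{lemma}\label{norm}
For any $f\in CH^{*}(BD)$, not necessarily homogeneous, the product $\prod_{\gamma\in\Gamma}\gamma f$ is the restriction of an element of $CH^{*}(\BT_{n})$.
\end{lemma}

\begin{proof}
Regard $M$ as a finite $\Gamma$-set. Evaluation of characters gives a $\Gamma$-equivariant homomorphism $D\to\Gm^{M}$, and so a homomorphism $A\to\Gm^{M}\rtimes\Gamma$. The induced map
$$\Z[t_{m}:m\in M]\to CH^{*}(BD)$$
sends $t_{m}$ to $m$ and is surjective. Lift $f$ to a polynomial $\tilde{f}$. By Lemma \ref{wreath}, the invariant polynomial $\prod_{\gamma}\gamma\tilde{f}$ comes from a class on $B(\Gm^{M}\rtimes\Gamma)$. Pull this class back to $BA$. Since $BA$ is open in $\BT_{n}$, the result extends to $\BT_{n}$.
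\end{proof}

\begin{theorem}\label{Fiso}
The homomorphism $\rho$ is an $F$-isomorphism. In particular, $CH^{*}(\BT_{n})/p$ has Krull dimension $cd$.
\end{theorem}

\begin{proof}
Write $|\Gamma|=p^{s}l$ with $l$ prime to $p$. Let $f\in\F_{p}[x_{ij}]^{\Gamma}$ be homogeneous of positive degree. By Lemma \ref{norm}, applied to a lift of $1+f$, the image of $\rho$ contains
$$(1+f)^{|\Gamma|}=(1+f^{p^{s}})^{l}=1+lf^{p^{s}}+\cdots.$$
The image is graded, so it contains $f^{p^{s}}$. As the $p^{s}$th power map is additive, the image contains the $p^{s}$th power of every invariant.

Now let $\alpha$ be a homogeneous element of $\ker\rho$. We check the hypothesis of Proposition \ref{nilpotence}, working over $\overline{k}$. A morphism $BE\to\BT_{n}$, with $E=\mu_{p}^{r}$, is given by a truncated Barsotti--Tate group $G=G^{m}\times G'\times G^{e}$ with an action of $E$. By Proposition \ref{actions}, the action comes from a homomorphism $\delta:E\to\uHom(G^{e},G^{m})$.

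Let $h'$ and $d'$ be the height and dimension of $G'$, and let $\mathcal{G}'$ be the universal group over $Y'=Y^{h',d'}$. (If $G'=0$, take $Y'$ to be a point.) The same homomorphism $\delta$ defines an action of $E$ on $G^{m}\times\mathcal{G}'\times G^{e}$. So we get a morphism
$$Y'\times BE\to\BT_{n}.$$
For $y\in Y'(\overline{k})$, let $\alpha_{y}\in CH^{*}(BE)/p$ be the pullback of $\alpha$ to $\{y\}\times BE$. Since $Y'$ is smooth and connected, \eqref{diag} shows that $\alpha_{y}$ is independent of $y$. If $\mathcal{G}'_{y}$ is ordinary, the fiber of our family at $y$ is isomorphic to $G_{0}$, and the connected group $E$ acts on it through the identity component $D$ of $A$. Then $\alpha_{y}$ is a pullback of $\rho(\alpha)=0$. So $\alpha_{y}=0$ for all $y$. Taking $y$ with $\mathcal{G}'_{y}\cong G'$, we see that $\alpha$ pulls back to $0$ along the given morphism $BE\to\BT_{n}$. By Proposition \ref{nilpotence}, $\alpha$ is nilpotent.

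Finally, an $F$-isomorphism induces a homeomorphism of prime spectra, and $\F_{p}[x_{ij}]^{\Gamma}$ has Krull dimension $cd$.
\end{proof}

\begin{corollary}\label{torsion}
\begin{enumerate}
\item If $0<d<h$, then $CH^{j}(\BT_{n})$ has an element of order $p^{n}$ for every $j>cd$ that is divisible by $|\Gamma|$.
\item If $d=0$ or $d=h$, then $CH^{*}(\BT_{n})=R$, and this ring has no $p$-torsion.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, Lemma \ref{norm} gives a class $z\in CH^{j}(\BT_{n})$ whose restriction to $BD$ is $(\prod_{\gamma}\gamma x_{11})^{j/|\Gamma|}$. This element of the free $\Z/q$-module $CH^{j}(BD)$ is nonzero mod $p$, so it has order $q$. The class $z$ is torsion because $j>cd$. Its order is then divisible by $q$, and a suitable multiple of $z$ has order $q$.

In the second case, $\BT_{n}=B\Gamma$. By Lemma \ref{unipotent}, $CH^{*}(\BT_{n})_{(p)}=\Z_{(p)}$. So there is no $p$-torsion, and $\phi_{n}^{*}$ is surjective after localizing at $p$. The result follows from Theorem \ref{known}.
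\end{proof}

\begin{example}
Let $n=d=1$ and $h\geq 2$. The target of $\rho$ is the Dickson algebra $\F_{p}[x_{1},\ldots,x_{c}]^{GL_{c}(\F_{p})}$. It is a polynomial ring, generated by the homogeneous components of $\prod_{m\in M}(1+m)$ in degrees $p^{c}-p^{i}$ for $0\leq i<c$ \cite{Dic}. This product is the total Chern class of the representation $\mathcal{O}(D)$ of $A$, restricted to $D$. So $\rho$ is surjective, and the quotient of $CH^{*}(\BT_{1})/p$ by its nilradical is the Dickson algebra.
\end{example}

\section{Torsion in the Picard group}

\begin{theorem}\label{picard}
Assume that $0<d<h$. If $(p,h,d)\neq(2,2,1)$, then
$$\Pic(\BT_{n})=R^{1}\cong\Z\oplus\Z/(p-1).$$
If $(p,h,d)=(2,2,1)$, then $\Pic(\BT_{n})=R^{1}\oplus\Z/2\cong\Z\oplus\Z/2$.
\end{theorem}

\begin{proof}
The isomorphism $R^{1}\cong\Z\oplus\Z/(p-1)$ follows from \eqref{displayring}. Let $\Lambda$ be the free abelian group on the prime divisors of $\BT_{n}$ that are disjoint from $BA$. Since units on $BA$ are constant, there is an exact sequence
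\begin{equation}\label{picsequence}
0\to\Lambda\to\Pic(\BT_{n})\to\Pic(BA)\to 0,\qquad \Pic(BA)=M^{\Gamma}\oplus\Hom(\Gamma,k^{\times}).
\end{equation}
By Theorem \ref{known}, $\phi_{n}$ is a smooth homeomorphism. So every prime divisor of $\BT_{n}$ is the pullback of a prime divisor of $\Disp_{n}$, and $\Lambda\subset R^{1}$. The group $\Pic(\BT_{n})/R^{1}$ is therefore a quotient of $\Pic(BA)$. It is $p$-primary by Theorem \ref{known}, while $\Hom(\Gamma,k^{\times})$ has order prime to $p$. Hence $\Pic(\BT_{n})/R^{1}$ is a quotient of $M^{\Gamma}$.

If $c\geq 2$ or $d\geq 2$, a matrix fixed by all elementary row and column operations is zero, so $M^{\Gamma}=0$. If $c=d=1$, then $M^{\Gamma}$ consists of the elements of $\Z/q$ fixed by all units. This group is zero for $p$ odd and has order $2$ for $p=2$. This proves the first assertion.

Now let $(p,h,d)=(2,2,1)$. Then $\Gamma$ is a $2$-group, so $\Pic(BA)\cong\Z/2$. The group $\Pic(\BT_{n})$ has rank one by Theorem \ref{known}, so $\Lambda\cong\Z$. The group $A$ acts on the identity component $\mu_{q}$ of $G_{0}$ through $\Gamma$, and hence acts trivially on the line $\omega_{G_{0}}$. So the class $\lambda$ of the line bundle $G\mapsto\omega_{G}$ lies in $\Lambda$.

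Suppose that \eqref{picsequence} does not split. Then $\Pic(\BT_{n})\cong\Z$ and $\Lambda=2\Pic(\BT_{n})$, so $\lambda$ is divisible by $2$. Taking the $q$-torsion of an elliptic curve defines a morphism $\mathcal{M}_{1,1}\to\BT_{n}$, under which $\lambda$ pulls back to the Hodge bundle. But over any field, $\Pic(\mathcal{M}_{1,1})$ is cyclic of order $12$ and generated by the Hodge bundle \cite{FO}. This is a contradiction. Hence $\Pic(\BT_{n})=\Lambda\oplus\Z/2$. Since $R^{1}$ is torsion-free and contains $\Lambda$, we have $R^{1}=\Lambda$.
\end{proof}

\section{Height two}

Let $h=2$ and $d=1$, and assume that $p$ is odd. Then $D=\mu_{q}$ and $CH^{*}(BD)=\Z[x]/(qx)$. The group $\Gamma$ acts on $x$ through a surjection $\chi:\Gamma\to(\Z/q)^{\times}$. Choose a positive integer $u$ that is a primitive root mod $p^{2}$. Then $u$ generates $(\Z/q)^{\times}$, a group of order $e=(p-1)p^{n-1}$, and for $j>0$ we have
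\begin{equation}\label{valuation}
v_{p}(u^{j}-1)=\begin{cases}1+v_{p}(j)&\text{if }p-1\text{ divides }j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Put $w(j)=\min(n,v_{p}(u^{j}-1))$. The group $CH^{j}(BD)^{\Gamma}$ is cyclic of order $p^{w(j)}$, generated by $p^{n-w(j)}x^{j}$.

Let $I=\Z/e$, and let $\gamma\in\Gamma$ act on $I$ by $i\mapsto i+l$, where $\chi(\gamma)=u^{l}$. Set
$$S=\Z_{(p)}[t_{i}:i\in I],\qquad s_{i}=t_{i+1}-ut_{i}.$$
The $s_{i}$ are permuted by $\Gamma$. The quotient of $\bigoplus_{i}\Z t_{i}$ by their span is $\Z/(u^{e}-1)$, with $t_{i}$ mapping to $u^{i}$. In particular, the $s_{i}$ are linearly independent over $\mathbb{Q}$. Let $\mathfrak{a}\subset S$ be the ideal they generate. Since $v_{p}(u^{e}-1)=n$, the substitution $t_{i}\mapsto u^{i}x$ gives a $\Gamma$-equivariant isomorphism
\begin{equation}\label{quotient}
S/\mathfrak{a}\cong CH^{*}(BD)_{(p)}.
\end{equation}
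For a nonempty subset $J\subset I$, put $s_{J}=\prod_{i\in J}s_{i}$ and $S_{J}=\Z_{(p)}[t_{i+1}:i\in J]$.

\begin{lemma}\label{idealdecomposition}
We have $\mathfrak{a}=\bigoplus_{J\neq\emptyset}s_{J}S_{J}$.
\end{lemma}

\begin{proof}
Let $\mathfrak{a}_{J}$ be the ideal generated by the $s_{i}$ with $i\notin J$. As $J$ is nonempty, the relations $t_{i+1}=ut_{i}$ for $i\notin J$ successively eliminate the variables $t_{i+1}$ with $i\notin J$. So $S=S_{J}\oplus\mathfrak{a}_{J}$. Thus an element of $s_{J}S$ is the sum of an element of $s_{J}S_{J}$ and multiples of the $s_{J\cup\{i\}}$ with $i\notin J$. By descending induction on $|J|$, the subgroups $s_{J}S_{J}$ span $\mathfrak{a}$.

Suppose that $\sum_{J}s_{J}f_{J}=0$ with $f_{J}\in S_{J}$ not all zero. Choose $J$ minimal with $f_{J}\neq 0$. Every other nonzero term is divisible by some $s_{i}$ with $i\notin J$, so $s_{J}f_{J}=0$ in the domain $S/\mathfrak{a}_{J}\cong S_{J}$. But $f_{J}$ is nonzero in this ring, and so is each $s_{i}$ with $i\in J$, by linear independence. This contradiction shows that the sum is direct.
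\end{proof}

\begin{proposition}\label{ordinary}
Restriction gives an isomorphism $CH^{*}(BA)_{(p)}\cong CH^{*}(BD)_{(p)}^{\Gamma}$.
\end{proposition}

\begin{proof}
Let $T=\Gm^{I}$ and $H=T\rtimes\Gamma$. The characters $s_{i}$ define a $\Gamma$-equivariant isogeny $\psi:T\to T$. Its kernel is $\mu_{u^{e}-1}=D\times D'$, where $D'$ has order prime to $p$. Let $A'=\ker(\psi)\rtimes\Gamma$, so that $A\subset A'\subset H$.

Let $H$ act on $\mathbb{A}^{I}$, with $T$ acting through $\psi$ and $\Gamma$ permuting the coordinates. The open subset $\Gm^{I}\subset\mathbb{A}^{I}$ is the orbit of $(1,\ldots,1)$, whose stabilizer is $A'$. So $BA'$ is open in a vector bundle over $BH$, and $CH^{*}(BH)\to CH^{*}(BA')$ is surjective. The quotient map $A'\to A'/D'=A$ is a retraction, so $CH^{*}(BA')\to CH^{*}(BA)$ is surjective as well. By Lemma \ref{wreath} and \eqref{quotient}, we obtain maps
\begin{equation}\label{twomaps}
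S^{\Gamma}=CH^{*}(BH)_{(p)}\twoheadrightarrow CH^{*}(BA)_{(p)}\to CH^{*}(BD)_{(p)}=S/\mathfrak{a},
\end{equation}
whose composite is reduction mod $\mathfrak{a}$.

To prove injectivity, we must show that each $f\in S^{\Gamma}\cap\mathfrak{a}$ vanishes on $BA$. Write $f=\sum_{J}s_{J}f_{J}$ as in Lemma \ref{idealdecomposition}. We have $\gamma s_{J}=s_{\gamma J}$ and $\gamma S_{J}=S_{\gamma J}$, so uniqueness gives $\gamma f_{J}=f_{\gamma J}$ for all $\gamma\in\Gamma$. Hence $f$ is a sum of elements of the form
\begin{equation}\label{transfer}
\sum_{\gamma\in\Gamma/\Gamma_{J}}\gamma(s_{J}f_{J}),\qquad f_{J}\in S^{\Gamma_{J}},
\end{equation}
where $\Gamma_{J}$ is the stabilizer of the subset $J$.

By Lemma \ref{wreath}, we can view $s_{J}$ and $f_{J}$ as $p$-local classes on $B(T\rtimes\Gamma_{J})$. Restricting to $BT$ and using the same lemma, we see that $s_{J}$ is the top Chern class of the coordinate subrepresentation $\mathbb{A}^{J}\subset\mathbb{A}^{I}$, and that \eqref{transfer} is the pushforward of $s_{J}f_{J}$ along the finite \'etale morphism $B(T\rtimes\Gamma_{J})\to BH$. The base change of this morphism to $BA$ is $B(D\rtimes\Gamma_{J})\to BA$. Now $D\rtimes\Gamma_{J}$ fixes the nonzero vector $(1,\ldots,1)\in\mathbb{A}^{J}$, so $s_{J}$ vanishes on $B(D\rtimes\Gamma_{J})$. Therefore \eqref{transfer} vanishes on $BA$, as required.

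For surjectivity, fix $j>0$ with $w=w(j)\geq 1$ and put $L=p^{n-w}$. The subgroup $I'=L\Z/e\Z$ of $I$ has order $e/L=(p-1)p^{w-1}$, which divides $j$ by \eqref{valuation}. The monomial $\prod_{i\in I'}t_{i}^{jL/e}$ has degree $j$, and its orbit consists of its shifts by $0,1,\ldots,L-1$. Under \eqref{twomaps}, the orbit sum maps to a unit multiple of
$$\sum_{l=0}^{L-1}u^{lj}x^{j}=\frac{u^{jL}-1}{u^{j}-1}\,x^{j}.$$
By \eqref{valuation}, the coefficient has valuation $n-w$. So this element generates $CH^{j}(BD)^{\Gamma}$.
\end{proof}

\begin{theorem}\label{heighttwo}
Let $h=2$, $d=1$, and $p$ be odd. Let $P\subset CH^{*}(\BT_{n})$ be the ideal of elements of $p$-power order. Then
$$CH^{*}(\BT_{n})=R\oplus P,\qquad R=\Z[y_{1},y_{2}]/((p-1)(y_{1}+y_{2}),(p^{2}-1)y_{1}y_{2}),$$
and $y_{1}P=y_{2}P=0$. Restriction to $BD$ identifies $P$, with its multiplication, with the part of $(\Z[x]/(p^{n}x))^{\Gamma}$ of positive degree. In particular, $P^{j}\cong\Z/p^{w(j)}$ for $j>0$.
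\end{theorem}

\begin{proof}
Let $\mathcal{Z}$ be the reduced complement of $BA$ in $\BT_{n}$. It is the zero locus of the Hasse invariant and has codimension one. Let $G_{1}$ be the $q$-torsion of a supersingular elliptic curve over $\F_{p}$. Over an algebraically closed field there is only one non-ordinary $p$-divisible group of height $2$ and dimension $1$, so every geometric point of $\mathcal{Z}$ is isomorphic to $G_{1}$. Thus the preimage of $\mathcal{Z}$ in $Y$ is a single orbit, and $\mathcal{Z}=B\uAut(G_{1})$.

By Proposition \ref{actions}, $\uAut(G_{1})_{\overline{k}}$ contains no copy of $\mu_{p}$. Its reduced identity component therefore contains no nontrivial torus and is unipotent. It follows that its identity component has no nontrivial subgroup of multiplicative type, and so is unipotent \cite[Expos\'e XVII, Th\'eor\`eme 4.6.1]{SGA3}. By Lemma \ref{unipotent}, the $p$-local Chow groups of $\mathcal{Z}$ are generated by the fundamental class. Localization and Proposition \ref{ordinary} now give
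$$CH^{j}(\BT_{n})_{(p)}\cong CH^{j}(BA)_{(p)}\cong CH^{j}(BD)^{\Gamma}\qquad\text{for } j\geq 2.$$

For $j\geq 2$, the group $CH^{j}(\BT_{n})$ is torsion, so the left side is $P^{j}$. Since $R^{j}_{(p)}=0$ in these degrees, Theorem \ref{known} shows that the prime-to-$p$ part of $CH^{j}(\BT_{n})$ is $R^{j}$. For $j=1$, we have $CH^{1}(\BT_{n})=R^{1}$ by Theorem \ref{picard}, and $P^{1}=CH^{1}(BD)^{\Gamma}=0$. This proves the direct sum decomposition and the description of $P$. Finally, $y_{1}$ and $y_{2}$ restrict to $0$ on $BD$ because $CH^{1}(BD)^{\Gamma}=0$. Restriction is injective on the ideal $P$, so $y_{1}P=y_{2}P=0$.
\end{proof}

\begin{remark}
For $p=2$ and $n=1$, we have $A=\mu_{2}$, so the conclusion of Proposition \ref{ordinary} holds trivially. The argument above and Theorem \ref{picard} then give
$$CH^{*}(\BT_{1})\cong R[\tau]/(2\tau,y_{1}\tau,y_{2}\tau),$$
where $\tau$ is the element of order $2$ in $\Pic(\BT_{1})$.
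\end{remark}

\end{document}
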